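\documentclass[twoside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Om}{\mathbb{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\mpoly}{\mathcal{M}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\di}{\mathscr{D}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\cws}{\stackrel{*}{\to}}
\newcommand{\cic}{\stackrel{\mathrm{cap}}{\to}}

\begin{document}

\title{Subharmonic Limits and Best Rational Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
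Let $f$ be holomorphic on and outside the unit circle and have a multi-valued meromorphic continuation to the disk with finitely many points removed. Baratchart, Stahl, and Yattselev showed that the poles of its best $L^2$ rational approximants on the circle, and of all irreducible critical points, distribute according to the Green equilibrium measure of a cut of minimal condenser capacity. They also found the $n$-th root asymptotics of the error. We give a short proof of these results and of their versions on rectifiable Jordan curves. It uses no weighted extremal problem, no $S$-property, and no asymptotics of orthogonal polynomials. The maximum principle gives the limit of the normalized logarithm of the error on all sheets of the Riemann surface of $f$, and the minimal cut is read off from this limit.
\end{abstract}

\subjclass[2020]{41A20, 41A25, 30E10, 31A05}
\keywords{rational approximation, meromorphic approximation, condenser capacity, subharmonic functions, weak asymptotics.}

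\maketitle

\section*{List of Symbols}

\begin{flushleft}
\begin{tabular}{p{2.6cm} l}
{\bf Sets}: & \\
$T$, $G$, $O$ & rectifiable Jordan curve, its interior, its exterior in $\overline\C$\\
$\T$, $\D$, $\Om$ & the same for the unit circle; $\T_s=\{|z|=s\}$\\
$K^*$ & image of $K$ under $z\mapsto1/\bar z$ (likewise $\mu^*$ for a measure)\\
$\RS$ & Riemann surface of $f$ (Section~\ref{sec:lim})\\
{\bf Spaces}: & \\
$\poly_n$ & polynomials of degree at most $n$\\
$\mpoly_n(G)$ & monic polynomials of degree $n$ with all zeros in $G$\\
$\rat_n(G)$ & $\{p/q:~p\in\poly_{n-1},~q\in\mpoly_n(G)\}$; $\rat_n=\rat_n(\D)$\\
$H^2$, $\bar H_0^2$ & Hardy space and its orthogonal complement in $L^2(\T)$\\
$E^2(G)$, $E_n^2(G)$ & Smirnov class and $\{h/q:~h\in E^2(G),~q\in\mpoly_n(G)\}$\\
{\bf Potentials}: & \\
$\Delta$ & Laplacian, normalized by $\Delta\log|z|=\delta_0$\\
$V_G^\mu$, $V^\mu$ & Green potential in $G$; the one in $\D$, extended by \eqref{eq:V}\\
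$\cp(K,T)$, $\omega_K$ & condenser capacity and Green equilibrium distribution\\
$\di_D$ & Dirichlet integral over $D$\\
$\cws$, $\cic$ & weak$^*$ convergence and convergence in capacity\\
\end{tabular}
\end{flushleft}

\section{Introduction}

Good rational approximants to a function with branch points must select a system of cuts. For Pad\'e approximants, Stahl \cite{St85,St86} identified the cuts as a set of minimal capacity. Gonchar and Rakhmanov \cite{GR} extended his method to multipoint interpolation and obtained the exact $n$-th root rate of best uniform approximation. The method has two parts. One first solves an extremal problem to get a contour with a symmetry known as the $S$-property, and then studies non-Hermitian orthogonal polynomials on that contour.

Best approximants in $L^2$ of the circle are interpolants as well \cite{Lev}, but their interpolation points are not known beforehand. Baratchart, Stahl, and Yattselev \cite{BSY} dealt with this by carrying out both parts for every possible limit distribution of these points. They establish existence, symmetry, and uniqueness in a weighted minimal capacity problem, using Hausdorff compactness and a theorem of Kuz'mina on quadratic differentials. They then adapt the proof of the Gonchar--Rakhmanov theorem, and a second uniqueness theorem identifies the resulting contour with Stahl's set of minimal condenser capacity. We know of no other proof of their theorem on critical points. The later work \cite{BSY2} applies fine potential theory to sequences that are assumed to converge at the optimal rate. It concerns functions with finitely many branches and also rests on Stahl's contours.

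Here we prove the main results of \cite{BSY}, namely Theorems~5--7 and Corollary~8 of that paper, without either part of the method. Let $r_n$ be the approximants and $b_n$ the Blaschke products vanishing at their poles. We take a subharmonic limit of $\frac1n\log|b_n(f-r_n)|$ on the whole Riemann surface of $f$. The sum of its largest and smallest values over a point is subharmonic in the disk. On suitable circles this sum agrees with a function that is subharmonic in the exterior, so it is constant. The limit is then explicit in terms of the distribution of the poles, and one comparison of Dirichlet integrals identifies that distribution. The existence of a minimal cut comes out of the argument.\footnote{In particular, we do not depend on \cite{St85}. Komlov \cite{Kom} has pointed out an error in the existence proof given there and supplied another one for the logarithmic capacity. As he explains, finite singular sets had been treated earlier by Perevoznikova and Rakhmanov.} The intermediate results of \cite{BSY} on symmetric contours and general interpolation schemes are not needed, and we do not reprove them.

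Several ingredients come from elsewhere. The subharmonicity of ``largest plus smallest'' (Proposition~\ref{prop:ES}) is due to Eremenko and Sodin \cite{ES}, who used subharmonic limits to prove Nevanlinna's second main theorem; see \cite{EFS} for a general form. We include a proof. It follows the blow-up argument of Tolsa and Volberg \cite{TV} for Tsirelson's theorem on triple points, with Harnack's theorem replacing their a priori estimates. Comparing the remainder on different sheets by the maximum principle goes back to Nuttall \cite{Nut}. In this way Suetin \cite{Sue} proved Stahl's theorem for classical Pad\'e approximants when the branch points are of square root type and the $S$-contour, taken as given, consists of disjoint arcs. Finally, Dirichlet integrals of potentials whose sign has been reversed on part of the domain occur in the uniqueness proofs of \cite{BSY}.

Sections~\ref{sec:L2} and~\ref{sec:H2} state the approximation theorems, on a Jordan curve and on the circle. Section~\ref{sec:lim} describes the subharmonic limits, and Section~\ref{sec:proofs} gives the proofs. The standard potential theory that we use is listed in Section~\ref{sec:pt}, along with two elementary lemmas.

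\section{Approximation in $L^2$ on a Jordan Curve}
\label{sec:L2}

Let $T$ be a rectifiable Jordan curve. We write $\|\cdot\|_{2,T}$ for the $L^2$-norm with respect to arclength and $\|\cdot\|_T$ for the supremum norm.

\begin{df}
A function $f$ belongs to $\alg(G)$ if
\begin{itemize}
\item[(i)] $f$ is holomorphic in a neighborhood of $\overline O$ and $f(\infty)=0$;
\item[(ii)] for some finite set $E_f\subset G$, it continues meromorphically along every path in $G\setminus E_f$ that starts near $T$;
\item[(iii)] this continuation is not single-valued.
\end{itemize}
\end{df}

There may be infinitely many branches, and nothing is assumed about their growth near $E_f$. The class contains the one so denoted in \cite{BSY}, where all branches continue up to $T$.

\begin{df}
A compact set $K\subset G$ is admissible if $\overline\C\setminus K$ is connected and $f$ extends to a meromorphic function $f_K$ there. It is minimal if it minimizes $\cp(K,T)$ among admissible sets.
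\end{df}

We shall see that minimal sets exist and that their intersection is minimal. This intersection is the \emph{set of minimal condenser capacity} of \cite{BSY}. Our statements hold for every minimal set $K$, and in them $f$ stands for $f_K$. Put
\[
\rho_{n,2}(f,T):=\inf_{r\in\rat_n(G)}\|f-r\|_{2,T}, \qquad \rho_{n,\infty}(f,T):=\inf_{r\in\rat_n(G)}\|f-r\|_T.
\]

\begin{thm}
\label{thm:rate}
Every $f\in\alg(G)$ has a minimal set $K$, and
\[
\lim_{n\to\infty}\rho_{n,2}^{1/2n}(f,T)=\lim_{n\to\infty}\rho_{n,\infty}^{1/2n}(f,T)=\exp\left\{-\frac1{\cp(K,T)}\right\}.
\]
\end{thm}

The second equality, which \cite{BSY} takes from \cite{GR}, is proved here together with the first.

\begin{thm}
\label{thm:mer}
Let $K$ be minimal for $f\in\alg(G)$, and let $g_n$ minimize $\|f-g\|_{2,T}$ over $g\in E_n^2(G)$. Then the normalized counting measures of the poles of $g_n$ tend weak$^*$ to $\omega_K$, and
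\[
|f-g_n|^{1/2n}\cic\exp\left\{V_G^{\omega_K}-\frac1{\cp(K,T)}\right\} \quad\text{in}\quad G\setminus K.
\]
\end{thm}

\section{Critical Points in $\bar H_0^2$}
\label{sec:H2}

Both theorems follow from a stronger one on the unit circle. Write $\|\cdot\|_2:=\|\cdot\|_{2,\T}$. A function $r_n=p_n/q_n\in\rat_n$ is an \emph{irreducible critical point of order $n$} if $p_n$ and $q_n$ are coprime and the differential of $(p,q)\mapsto\|f-p/q\|_2^2$ on $\poly_{n-1}\times\mpoly_n(\D)$ vanishes at $(p_n,q_n)$. It is classical that a non-rational $f\in\bar H_0^2$ has a best approximant in each $\rat_n$, and that every such approximant is an irreducible critical point of order $n$ \cite[Prop.~3.1]{B06}. We denote by $\nu_n$ the probability measure with mass $1/n$ at each zero of $q_n$, counting multiplicity.

\begin{thm}
\label{thm:crit}
Let $f\in\alg(\D)$ and, for each $n$, let $r_n$ be an irreducible critical point of order $n$. Minimal sets exist, and for each minimal set $K$ we have $\nu_n\cws\omega_K$ and
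\begin{equation}
\label{eq:cap}
|f-r_n|^{1/2n}\cic\exp\left\{V^{\omega_K}-\frac1{\cp(K,\T)}\right\} \quad\text{in}\quad \overline\C\setminus(K\cup K^*).
\end{equation}
Furthermore,
\begin{equation}
\label{eq:unif}
|f-r_n|^{1/2n}\leq\exp\left\{V^{\omega_K}-\frac1{\cp(K,\T)}\right\}+o(1) \quad\text{uniformly on}\quad \overline\Om.
\end{equation}
\end{thm}

In \cite{BSY} the exponent is written as minus the Green potential of $\omega_K^*$ in $\overline\C\setminus K$. The two expressions agree, because their difference is bounded and harmonic in $\overline\C\setminus K$ and tends to zero at quasi every boundary point.

\begin{cor}
\label{cor:norm}
Under the same assumptions, $\|f-r_n\|_2^{1/2n}$ and $\|f-r_n\|_\T^{1/2n}$ both tend to $\exp\{-1/\cp(K,\T)\}$.
\end{cor}

\section{Limits on the Riemann Surface}
\label{sec:lim}

Let $f$ and $r_n=p_n/q_n$ be as in Theorem~\ref{thm:crit}. Choose $s_0\in(0,1)$ so that $f$ is holomorphic in $A:=\{z\in\overline\C:|z|>s_0\}$ and $A\cap E_f=\varnothing$. Let $\RS$ consist of the germs of $f$ at the points of $A$ and of all germs obtained from these by continuation along paths in $\D\setminus E_f$. This is a connected Riemann surface that contains a copy of $A$, and $f$ is meromorphic on it. Over any disk in $\D\setminus E_f$ it has at least two and at most countably many sheets, which carry distinct branches $f_1,f_2,\ldots$ of $f$. We lift functions from the sphere to $\RS$ without changing notation. Put
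\[
\widetilde q_n(z):=z^n\overline{q_n(1/\bar z)}, \qquad b_n:=q_n/\widetilde q_n, \qquad F_n:=b_n(f-r_n),
\]
and note that $\frac1n\log|b_n|=-V^{\nu_n}$.

\begin{thm}
\label{thm:lim}
Every infinite set of indices contains a sequence along which $\nu_n\cws\nu$ and $\frac1n\log|F_n|\to v$ in $L^1_{\rm loc}$ on $\RS$ off the poles of $f$. Here $\nu$ is a probability measure with compact support in $\D$, and $v$ is subharmonic on $\RS$. Moreover, there is $\ell>0$ such that $V^\nu\leq\ell$ and
\begin{itemize}
\item[(i)] $v=V^\nu-2\ell$ in a neighborhood of $\overline\Om$ in $A$;
\item[(ii)] over every $z\in\D\setminus E_f$, the value of $v$ is $V^\nu(z)-2\ell$ on one sheet and $-V^\nu(z)$ on all the others.
\end{itemize}
\end{thm}

Thus $v$ singles out one branch of $f$ wherever $V^\nu<\ell$, and the level set $\{V^\nu=\ell\}$ will provide the cut. The proof uses the following local fact.

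\begin{prop}[Eremenko--Sodin]
\label{prop:ES}
Let $\{v_j\}$ be a finite or countable family of at least two subharmonic functions in a disk. Suppose that $w=\max(v_i,v_j)$ is the same function for all $i\neq j$. Then $w+\min_jv_j$ is subharmonic.
\end{prop}

By hypothesis, at most one $v_j$ differs from $w$ at any given point. In particular, the minimum is attained.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lim}}

Criticality enters only through the first lemma, which is a form of the classical interpolation property \cite{Lev}.

\begin{lem}
\label{lem:bound}
We have $b_n^2(f-r_n)\in\bar H_0^2$. The functions $F_n$ are holomorphic and locally uniformly bounded on $\RS$ off the poles of $f$, and $\Delta\frac1n\log|F_n|\geq\nu_n^*$ in $A$.
\end{lem}
\begin{proof}
Criticality means that $f-r_n$ is orthogonal to $(\dot pq_n-p_n\dot q)/q_n^2$ for all $\dot p,\dot q\in\poly_{n-1}$. These numerators fill $\poly_{2n-1}$, since $p_n$ and $q_n$ are coprime. As $f-r_n\in\bar H_0^2$, it is therefore orthogonal to
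\[
H^2+q_n^{-2}\poly_{2n-1}=q_n^{-2}H^2=b_n^{-2}H^2.
\]
This is the first claim, because $|b_n|=1$ on $\T$. It follows that $F_n$ belongs to $\bar H_0^2$ and vanishes at the $n$ zeros of $1/b_n$ in $\Om$.

Since $b_nr_n=p_n/\widetilde q_n$ is holomorphic on $\overline\D$, the sum $b_nf=b_nr_n+F_n$ is orthogonal. Hence $\|b_nr_n\|_2\leq\|f\|_2$, and the functions $b_nr_n$ are locally uniformly bounded in $\D$. This bounds $F_n=b_nf-b_nr_n$ over $\D$. Finally, $F_n$ is holomorphic in $A$, and the maximum principle gives the bound there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
\emph{Step 1: passing to the limit.} Choose a subsequence along which $\nu_n\cws\nu$, a probability measure on $\overline\D$, and put $V:=V^\nu$. Then $\frac1n\log|b_n|\to-V$ in $L^1$ (Section~\ref{ss:green}), and we may assume convergence almost everywhere. Over a disk in $\D\setminus E_f$, the branches of $F_n$ satisfy
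\begin{equation}
\label{eq:three}
F_{n,i}-F_{n,j}=b_n(f_i-f_j), \qquad f_i-f_j\not\equiv0 \quad (i\neq j).
\end{equation}
So $\frac1n\log|F_n|$ cannot tend to $-\infty$ locally uniformly. By Lemma~\ref{lem:bound} and compactness (Section~\ref{ss:sub}), a further subsequence converges off the poles of $f$, in $L^1_{\rm loc}$ and almost everywhere, to a subharmonic function $v\leq0$. Being bounded above, $v$ extends subharmonically to these poles.

Let $v_1,v_2,\ldots$ be the branches of $v$ over the disk, and put $v_0:=-V$. Each of the three terms in \eqref{eq:three} has modulus at most twice the larger modulus of the other two. Hence the two largest of $v_0,v_i,v_j$ are equal almost everywhere. Subharmonic functions that agree almost everywhere are identical, so there is a function $w$ with
\begin{equation}
\label{eq:max}
\max(v_i,v_j)=w \quad\text{everywhere, for all } 0\leq i<j.
\end{equation}

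\emph{Step 2: three subharmonic functions.} The functions
\[
S:=w+\min_{j\geq1}v_j \qquad\text{and}\qquad S_0:=w+\min_{j\geq0}v_j
\]
do not depend on the numbering of the sheets. By Proposition~\ref{prop:ES} they are subharmonic in $\D\setminus E_f$. They are nonpositive, and so extend subharmonically to $\D$.

Let $u$ be the restriction of $v$ to $A$. Lemma~\ref{lem:bound} gives $\Delta u\geq\nu^*$, while $\Delta V=\nu^*-\nu$. Thus $u-V$ agrees almost everywhere with a subharmonic function $S_\infty$ in $A$, and
\begin{equation}
\label{eq:Sinf}
\Delta S_\infty\geq\nu \quad\text{in}\quad A.
\end{equation}
In $A\cap\D$ both $u$ and $-V$ are subharmonic, so there $S_\infty=u-V$ at every point.

\emph{Step 3: the maximum principle.} The function $u\leq0$ is not constant, since $\Delta u\geq\nu^*$. Hence it is negative. Fix $s_1\in(s_0,1)$ and $\epsilon>0$ such that $u\leq-\epsilon$ for $|z|\geq s_1$. Call a radius $s\in(s_1,1)$ \emph{good} if $V<\epsilon$ on $\T_s$. By Lemma~\ref{lem:circles}, there are good radii arbitrarily close to $1$. On a good circle $u<v_0$, so \eqref{eq:max} shows that $w=-V$ and that both minima above equal $u$. Therefore
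\[
S=S_0=S_\infty\leq-\epsilon \quad\text{on}\quad \T_s.
\]
Let $M(s)$ be the common maximum of these functions on $\T_s$, and let $s<s'$ be good. The maximum principle for $S$ in $\{|z|\leq s'\}$ gives $M(s)\leq M(s')$. For $S_\infty$ in $\{|z|\geq s\}$ it gives $M(s')\leq M(s)$. So $M$ has the same value $-2\ell<0$ at all good radii, and each of $S$, $S_0$, $S_\infty$ attains its maximum over the respective disk at an interior point. Letting $s'\to1$, we obtain
\[
S=S_0=-2\ell \quad\text{in}\quad \D, \qquad S_\infty=-2\ell \quad\text{in}\quad \{|z|>s\}.
\]

By \eqref{eq:Sinf}, $\nu$ is supported in $\{|z|\leq s\}$, and (i) follows. Next, $w\geq S/2=-\ell$ is finite, so $S=S_0$ implies that at each point of $\D\setminus E_f$ we have $v_j\leq v_0$ for some $j\geq1$. By \eqref{eq:max}, $w=v_0=-V$. Thus $V\leq\ell$ off $E_f$, and also on $E_f$ by lower semicontinuity. Finally, $\min_{j\geq1}v_j=S-w=V-2\ell$, and all the other $v_j$ equal $w$. This is (ii).
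\end{proof}

\subsection{Proof of Proposition~\ref{prop:ES}}

The function $S:=w+\min_jv_j$ is finite almost everywhere. For an infinite family it is the decreasing limit of the functions formed from $v_1,\ldots,v_N$, so we may assume that there are $N<\infty$ members. Almost everywhere, the functions $d_j:=w-v_j$ satisfy
\[
\min(d_i,d_j)=0 \quad (i\neq j), \qquad S=2w-\sum d_j.
\]
Put $\tau:=\Delta w+\sum\Delta v_j$, and write $\Delta w=\alpha\tau$ and $\Delta d_j=\alpha_j\tau$. The densities satisfy $\alpha\geq0$ and $\alpha_j\leq\alpha$. We claim that \emph{at $\tau$-almost every point at most two of the $\alpha_j$ are positive.}

Granting this, $\Delta S=(2\alpha-\sum\alpha_j)\tau\geq0$, so $S$ agrees almost everywhere with a subharmonic function $S'$. The relations $S'+(N-2)w=\sum v_j$ and $S'\leq2w$ hold almost everywhere, and hence everywhere. The first gives $S'=S$ where $w$ is finite, and the second gives it where $w=-\infty$.

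Suppose the claim fails, so that $\alpha_1,\alpha_2,\alpha_3$, say, are positive on a set of positive $\tau$-measure. Let $B(x,s)$ denote a closed disk. By the differentiation theorem for Radon measures \cite[Ch.~2]{Mat}, this set contains a common Lebesgue point $x$ of $\alpha_1,\alpha_2,\alpha_3$ with respect to $\tau$ at which $s^2/\tau(B(x,s))$ stays bounded as $s\to0$. There are then radii $s_k\to0$ with
\[
\tau(B(x,s_k/2))\geq\tau(B(x,s_k))/8,
\]
for otherwise $\tau(B(x,s))=O(s^3)$. Let $\tau_k$ be the probability measure on $\overline\D$ obtained by rescaling and normalizing the restriction of $\tau$ to $B(x,s_k)$. Along a subsequence $\tau_k\cws\tau_\infty$, and $\tau_\infty(\D)\geq1/8$. For $j=1,2,3$ put
\[
d_{j,k}(z):=\frac{d_j(x+s_kz)}{\alpha_j(x)\,\tau(B(x,s_k))}, \qquad \mu_{j,k}:=(\Delta d_{j,k})|_{\overline\D}.
\]
Since $x$ is a Lebesgue point, $\mu_{j,k}-\tau_k\to0$ in total variation. Hence $V^{\mu_{j,k}}\to V^{\tau_\infty}$ in $L^1(\D)$, and almost everywhere along a subsequence. By the Poisson--Jensen formula,
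\[
d_{j,k}=h_{j,k}-V^{\mu_{j,k}} \quad\text{almost everywhere in}\quad \D,
\]
where $h_{j,k}\geq0$ is the Poisson integral of $d_{j,k}|_\T$. By Harnack's theorem we may assume that $h_{j,k}\to h_j$, where $h_j$ is harmonic or identically $+\infty$. The relation $\min(d_{i,k},d_{j,k})=0$ becomes
\[
\min(h_i,h_j)=V^{\tau_\infty} \quad\text{almost everywhere}, \qquad 1\leq i<j\leq3.
\]
So at almost every point two of the $h_j$ are finite and equal. Some pair therefore agrees on a set of positive area, and hence identically. Then $V^{\tau_\infty}$ is harmonic in $\D$, which contradicts $\tau_\infty(\D)>0$. \qed

\subsection{Proof of Theorem~\ref{thm:crit} and Corollary~\ref{cor:norm}}

Let $\nu$, $v$, $\ell$ be given by Theorem~\ref{thm:lim}, and put $V:=V^\nu$. If $K$ is admissible, then $\D\setminus K$ is connected, so the germs of $f_K$ at points outside $E_f$ belong to $\RS$. Let $v_K(z)$ be the value of $v$ at the germ of $f_K$ at $z$. This nonpositive function extends subharmonically to all of $\overline\C\setminus K$.

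\begin{lem}
\label{lem:ident}
Minimal sets exist, and their intersection is minimal. Every minimal set $K$ satisfies $\cp(K,\T)=1/\ell$, $\omega_K=\nu$, and $v_K=V-2\ell$.
\end{lem}
\begin{proof}
We first find an admissible set of capacity at most $1/\ell$. The set $\{v<-\ell\}$ is open in $\RS$, by upper semicontinuity. By Theorem~\ref{thm:lim}(ii), its part over $\D$ projects bijectively onto $U:=\{z\in\D\setminus E_f:V(z)<\ell\}$. So $U$ is open, and these germs define a single-valued meromorphic function in $U$. By Theorem~\ref{thm:lim}(i), this function equals $f$ near $\T$. Filling in the holes of the compact set $\D\setminus U$, we get an admissible set $K_0$ with $V=\ell$ on $\partial K_0\setminus E_f$. Either $\cp(K_0,\T)=0$, or
\[
\ell=\int V\,d\omega_{K_0}=\int V^{\omega_{K_0}}\,d\nu\leq\frac1{\cp(K_0,\T)}.
\]
In both cases $\cp(K_0,\T)\leq1/\ell$.

Now let $K$ be any admissible set and $D:=\D\setminus K$. At each point of $D\setminus E_f$ the function $v_K$ equals $V-2\ell$ or $-V$. Hence $|\nabla v_K|=|\nabla V|$ almost everywhere in $D$ (Section~\ref{ss:sub}), and by \eqref{eq:energy}
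\[
\di_D(v_K)\leq\di_\D(V)=\int V\,d\nu\leq\ell.
\]
Let $\chi$ be a test function for $K$, as in \eqref{eq:dirichlet}. Near $\T$ the function $v_K=V-2\ell$ is harmonic, and its outward flux through $\T$ is $-2\pi$. Since $1-\chi$ vanishes near $K$ and equals $1$ near $\T$, Green's formula gives
\[
0\leq\int_D(1-\chi)\,\Delta v_K=-1+\di_D(v_K,\chi).
\]
Expanding the square, we get
\begin{equation}
\label{eq:square}
0\leq\di_D(v_K-\ell\chi)\leq\ell^2\di_\D(\chi)-\ell.
\end{equation}
The infimum over $\chi$ gives $\cp(K,\T)\geq1/\ell$. Thus $K_0$ is minimal and the minimal capacity is $1/\ell$.

Let $K$ be minimal. Then the right-hand side of \eqref{eq:square} can be made arbitrarily small, and by \eqref{eq:energy} it equals $\di_\D(V^{\omega_K}-\ell\chi)$. So $\di_D(v_K-V^{\omega_K})=0$, and $v_K-V^{\omega_K}$ is constant in $D$. The values on $\T$ show that the constant is $-2\ell$. By the maximum principle $V^{\omega_K}<\ell$ in $D$, so $v_K<-\ell\leq-V$ there. Theorem~\ref{thm:lim} now yields $v_K=V-2\ell$, and thus $V=V^{\omega_K}$ in $D$. Hence the probability measure $\nu$ is carried by $K$. Its Green energy is at most $\ell=1/\cp(K,\T)$, so $\nu=\omega_K$.

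Finally, for every minimal $K$ the germs of $f_K$ over $D\setminus E_f$ are those at which $v<-\ell$. These extensions therefore agree with one another, and the intersection of all minimal sets is admissible, hence minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix a minimal set $K$, and put $\omega:=\omega_K$ and $\ell:=1/\cp(K,\T)$. Let $\Omega$ be $\overline\C\setminus K$ with $E_f$ and the poles of $f_K$ removed. By Lemma~\ref{lem:ident}, the limits $\nu$ and $v_K$ do not depend on the subsequence. So along the full sequence $\nu_n\cws\omega$ and, in $L^1_{\rm loc}(\Omega)$,
\begin{equation}
\label{eq:L1}
\frac1{2n}\log|b_n^2(f-r_n)|\to-\ell, \qquad \frac1{2n}\log|f-r_n|\to V^\omega-\ell.
\end{equation}
The last limit is harmonic in $\Omega\setminus K^*$, and $r_n$ has $o(n)$ poles on each compact subset of $\Omega$. Lemma~\ref{lem:cap} gives \eqref{eq:cap} in $\Omega\setminus K^*$. A compact subset of $\overline\C\setminus K$ has only finitely many points outside $\Omega$, and these can be covered by disks of arbitrarily small capacity. This proves \eqref{eq:cap}.

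For \eqref{eq:unif} we need $V^\omega$ to be continuous, and it suffices to check this at points $x\in K$. If $x$ lies on a nondegenerate component of $K$, then $V^\omega(x)=\ell=\max V^\omega$, and lower semicontinuity gives continuity. Otherwise $x$ lies in a small Jordan domain $W$ whose boundary avoids $K$ and whose closure avoids $E_f\setminus\{x\}$. Since $f_K$ is single-valued along $\partial W$, it extends from there to $W\setminus\{x\}$ by the monodromy theorem. Thus $(K\setminus W)\cup\{x\}$ is minimal too. Its equilibrium distribution is $\omega$ by Lemma~\ref{lem:ident}, so $V^\omega$ is harmonic in $W$.

Now write
\[
\frac1{2n}\log|f-r_n|=\frac1{2n}\log|b_n^2(f-r_n)|+V^{\nu_n}.
\]
The first term on the right is subharmonic in $A$. By \eqref{eq:L1} and \eqref{eq:hartogs} it is at most $-\ell+o(1)$, uniformly on $\overline\Om$. The second is subharmonic in $\Om$. Given $\epsilon>0$, \eqref{eq:hartogs} shows that $V^{\nu_n}\leq V^\omega+o(1)$ uniformly on the compact set $\{V^\omega\leq-\epsilon\}\subset\Om$. On the rest of $\overline\Om$ we have $V^{\nu_n}\leq0\leq V^\omega+\epsilon$. This proves \eqref{eq:unif}.
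\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
As $V^\omega=0$ on $\T$, \eqref{eq:unif} gives $\limsup\|f-r_n\|_\T^{1/2n}\leq e^{-\ell}$. The function $b_n^2(f-r_n)\in\bar H_0^2$ is bounded on $\{|z|\geq2\}$ by an absolute constant times its norm, which is $\|f-r_n\|_2$. So \eqref{eq:L1} gives $\liminf\|f-r_n\|_2^{1/2n}\geq e^{-\ell}$. It remains to use $\|\cdot\|_2\leq\sqrt{2\pi}\|\cdot\|_\T$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:mer} and~\ref{thm:rate}}

We pass to the disk as in \cite{BSY}. Let $\Theta$ map $\D$ conformally onto $G$. The map $Jh:=(h\circ\Theta)\sqrt{\Theta'}$ is an isometry of $L^2(T)$ onto $L^2(\T)$ that takes $E^2(G)$ onto $H^2$ \cite[Thms.~3.11, 3.12, and Sec.~10.1]{Dur}. It takes $E_n^2(G)$ onto $H^2+\rat_n$, because for fixed $t\in\D$ the quotient $(\Theta(z)-\Theta(t))/(z-t)$ and its reciprocal are bounded in $\D$.

The function $Jf$ is holomorphic in an annulus $\{s_0<|z|<1\}$. Split its Laurent series into nonnegative and negative powers, $Jf=f^++f^-$. Then $f^+\in H^2$, since $f\circ\Theta$ is bounded near $\T$ and $\sqrt{\Theta'}\in H^2$. Both $f^+$ and $\sqrt{\Theta'}$ are holomorphic in $\D$, and the latter has no zeros. Hence $f^-\in\alg(\D)$, and $K$ is admissible for $f$ exactly when $\Theta^{-1}(K)$ is admissible for $f^-$. By conformal invariance the same holds for minimal sets, so the first assertion of Lemma~\ref{lem:ident} carries over to $G$. Fix a minimal set $K$, and put $K':=\Theta^{-1}(K)$ and $\ell:=1/\cp(K,T)$.

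\begin{proof}[Proof of Theorem~\ref{thm:mer}]
Since $H^2\perp\bar H_0^2$, a function $g_n$ is a best approximant if and only if $Jg_n=f^++r_n$, where $r_n$ is a best approximant to $f^-$ in $\rat_n$. Then
\begin{equation}
\label{eq:transfer}
J(f-g_n)=f^--r_n,
\end{equation}
and $\Theta$ maps the poles of $r_n$ to those of $g_n$. Apply Theorem~\ref{thm:crit} to $f^-$. Convergence in capacity is preserved because $\Theta$ is Lipschitz on compact subsets of $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Since $\rat_n(G)\subset E_n^2(G)$, we have $\rho_{n,2}(f,T)\geq\|f^--r_n\|_2$. Corollary~\ref{cor:norm} gives $\liminf\rho_{n,2}^{1/2n}(f,T)\geq e^{-\ell}$. As $\rho_{n,2}$ is at most a constant times $\rho_{n,\infty}$, it remains to bound the latter from above.

Fix $\epsilon>0$. Choose $s_0<s<s'<1$ so that $K'\subset\{|z|<s\}$ and $V^{\omega_{K'}}<\epsilon$ for $|z|\geq s$. By \eqref{eq:cap}, the logarithmic capacity of the compact set
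\[
\left\{s\leq|z|\leq s':~|(f^--r_n)(z)|\geq e^{2n(2\epsilon-\ell)}\right\}
\]
tends to zero. So does that of its image under the contraction $z\mapsto|z|$. For large $n$ the set therefore misses some circle $\T_t$ with $t\in[s,s']$. Put $\gamma_n:=\Theta(\T_t)$, and let $R_n\in\rat_n(G)$ be the sum of the principal parts of $g_n$ at its poles inside $\gamma_n$. By Cauchy's formula,
\[
(f-R_n)(z)=\frac1{2\pi i}\oint_{\gamma_n}\frac{(f-g_n)(\zeta)}{z-\zeta}\,d\zeta, \qquad z\in T.
\]
The curves $\gamma_n$ have bounded length and stay in a compact subset of $G$. So \eqref{eq:transfer} gives $\|f-R_n\|_T\leq Ce^{2n(2\epsilon-\ell)}$, with $C$ independent of $n$. Letting $\epsilon\to0$, we get $\limsup\rho_{n,\infty}^{1/2n}(f,T)\leq e^{-\ell}$.
\end{proof}

\section{Facts from Potential Theory}
\label{sec:pt}

Unless another source is given, the facts quoted here can be found in \cite{Ran,ST}.

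\subsection{Green Potentials and Condenser Capacity}
\label{ss:green}

For a finite measure $\mu$ on $\overline\D$, put
\begin{equation}
\label{eq:V}
V^\mu(z):=\int_\D k(z,t)\,d\mu(t), \qquad k(z,t):=\log\left|\frac{1-\bar tz}{z-t}\right|, \qquad z\in\overline\C.
\end{equation}
In $\D$ this is the Green potential of $\mu|_\D$. On the sphere, $V^\mu(1/\bar z)=-V^\mu(z)$ and $\Delta V^\mu=\mu^*-\mu$. The map $t\mapsto k(\cdot,t)$ is continuous from $\overline\D$ to $L^1(\D)$ and vanishes on $\T$. Hence, if signed measures $\mu_n$ converge weak$^*$ to $\mu$ on $\overline\D$, then $V^{\mu_n}\to V^\mu$ in $L^1(\D)$, and so in $L^1$ of the sphere.

For a compact set $K\subset\D$, the number $1/\cp(K,\T)$ is the least Green energy $\int V^\mu d\mu$ of a probability measure on $K$. If it is finite, the minimizer $\omega_K$ is unique, has no atoms, and is carried by $\partial K$. Moreover $V^{\omega_K}\leq1/\cp(K,\T)$, with equality quasi everywhere on $K$ and at every point of a nondegenerate component of $K$. These notions are carried to $G$ by conformal mapping.

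\begin{lem}
\label{lem:circles}
If $\mu$ is a finite positive measure on $\overline\D$, then $\liminf_{s\to1^-}\sup_{\T_s}V^\mu=0$.
\end{lem}
\begin{proof}
Since $0\leq k(z,t)\leq k(|z|,|t|)$ for $z,t\in\D$, the supremum is at most $m(s):=\int_\D k(s,|t|)\,d\mu(t)$. The substitution $x=(s-|t|)/(1-s|t|)$ preserves $ds/(1-s^2)$, so
\[
\int_0^1\frac{m(s)\,ds}{1-s^2}\leq\mu(\D)\int_{-1}^1\log\frac1{|x|}\,\frac{dx}{1-x^2}<\infty.
\]
As $\int_0^1ds/(1-s^2)=\infty$, we get $\liminf_{s\to1^-}m(s)=0$.
\end{proof}

\subsection{Subharmonic Functions}
\label{ss:sub}

We exclude the constant $-\infty$. An equality or inequality between subharmonic functions that holds almost everywhere holds everywhere. A locally integrable function with nonnegative Laplacian agrees almost everywhere with a subharmonic one. Isolated singularities of a subharmonic function that is bounded above are removable. Subharmonic functions lie in $W^{1,1}_{\rm loc}$, and two functions in this space have equal gradients almost everywhere on the set where they agree \cite[Lem.~7.7]{GT}.

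We also use the compactness theorem \cite[Thm.~4.1.9]{Hor}, which passes to connected Riemann surfaces through charts. A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. If $u_n\to u$ in this sense, $L$ is compact, and $\phi$ is continuous on $L$, then Hartogs' lemma states that
\begin{equation}
\label{eq:hartogs}
\limsup_{n\to\infty}\,\sup_L(u_n-\phi)\leq\sup_L(u-\phi).
\end{equation}

\subsection{Convergence in Capacity}

Let $\cp(L)$ denote logarithmic capacity. We write $h_n\cic h$ in an open set if $\cp\{z\in L:|h_n-h|\geq\epsilon\}\to0$ for every $\epsilon>0$ and every compact subset $L$, using the coordinate $1/z$ near infinity. This is a local property, since a union of a fixed number of uniformly bounded sets of small capacity has small capacity \cite[Thm.~5.1.4]{Ran}. A $C$-Lipschitz map multiplies the capacity of a compact set by at most $C$ \cite[Thm.~5.3.1]{Ran}.

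\begin{lem}
\label{lem:cap}
Let $h_n$ be meromorphic in an open set, with $o(n)$ poles on each compact subset. If $u_n:=\frac1{2n}\log|h_n|$ converges in $L^1_{\rm loc}$ to a harmonic function $u$, then $|h_n|^{1/2n}\cic e^u$.
\end{lem}
\begin{proof}
Since $\Delta u_n\to0$ as distributions, $h_n$ also has $o(n)$ zeros on each compact subset. Let $B$ be a relatively compact disk of diameter less than $1$. Then $\mu_n:=(\Delta u_n)|_B$ has total variation $\|\mu_n\|\to0$. Put $P_n(z):=\int\log|z-t|\,d\mu_n(t)$. The functions $u_n-P_n$ are harmonic in $B$ and tend to $u$ in $L^1(B)$, hence locally uniformly. Suppose that $|P_n|\geq\epsilon$ on a non-polar compact set $L\subset B$. Integrating against the logarithmic equilibrium measure of $L$, whose potential is at most $\log(1/\cp(L))$, we get $\epsilon\leq\|\mu_n\|\log(1/\cp(L))$. Thus $P_n\cic0$ in $B$, and the lemma follows.
\end{proof}

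\subsection{Dirichlet Integrals}

Put $\di_D(u,v):=\frac1{2\pi}\iint_D\nabla u\cdot\nabla v\,dx\,dy$ and $\di_D(u):=\di_D(u,u)$. If a positive measure $\mu$ has compact support in $\D$ and finite Green energy, then
\begin{equation}
\label{eq:energy}
\di_\D(V^\mu)=\int V^\mu d\mu \qquad\text{and}\qquad \di_\D(V^\mu,\chi)=\int\chi\,d\mu, \quad \chi\in C_c^\infty(\D).
\end{equation}
Call $\chi\in C_c^\infty(\D)$ a \emph{test function} for a compact set $K\subset\D$ if $0\leq\chi\leq1$ and $\chi=1$ near $K$. The Dirichlet principle for condensers states that
\begin{equation}
\label{eq:dirichlet}
\cp(K,\T)=\inf\left\{\di_\D(\chi):~\chi\text{ is a test function for }K\right\}.
\end{equation}
For these classical identities, see \cite{Bag,Lan}.

\end{document}
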